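\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{\bfseries Asymptotic Stability of Planar Current-Vortex Sheets
for the Viscous Resistive MHD Equations in the Whole Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parallel magnetic field is shown to suppress the Kelvin--Helmholtz
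instability, nonlinearly and for all time, in an incompressible viscous
and resistive fluid filling $\R^2$ or $\R^3$. A planar vortex sheet whose
velocity jump is less than twice the Alfv\'en speed is stable under
small perturbations in $H^1\cap L^1$, and the solution converges at an
algebraic rate to the self-similar diffusing layer. The constant two is
sharp: above it, arbitrarily small perturbations are amplified by a
factor $e^{c\sqrt t}$. The viscosity and the resistivity are arbitrary
positive numbers, and the initial planar profile may be discontinuous
and large. The magnetic field may jump as well, if the limiting layer is
sub-Alfv\'enic and neither of its Alfv\'en characteristic speeds is constant.
\end{abstract}

\section{Introduction}

We consider the Kelvin--Helmholtz problem for the incompressible
magnetohydrodynamic (MHD) equations in $\R^d$, $d=2,3$:
\begin{equation}\label{e:MHD}
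\begin{cases}
 u_t+u\cdot\nabla u-b\cdot\nabla b+\nabla p=\nu\Delta u,\\
 b_t+u\cdot\nabla b-b\cdot\nabla u=\eta\Delta b,\\
 \Div u=\Div b=0,
\end{cases}
\end{equation}
with $x=(x',y)\in\R^{d-1}\times\R$. The unknowns are the velocity $u$,
the magnetic field $b$ in Alfv\'en units, and the total pressure $p$.
The viscosity $\nu$ and the resistivity $\eta$ are positive constants.
Two parallel streams are prescribed at infinity:
\begin{equation}\label{e:far}
 (u,b)\to(U_\pm e_1,B_\pm e_1)\quad\text{as }y\to\pm\infty,
 \qquad B_\pm>0 .
\end{equation}
We write $[U]=U_+-U_-$ and $[B]=B_+-B_-$.

For $\nu=\eta=0$, the step function with these states is a steady
current-vortex sheet. It has exponentially growing normal modes exactly when
\begin{equation}\label{e:KH}
 [U]^2>2(B_+^2+B_-^2);
\end{equation}
see Syrovatskii~\cite{Sy}, Michael~\cite{Mi} and
Chandrasekhar~\cite[Chapter~XI]{Ch}. A uniform field $B_*$ thus removes
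the growing modes if $|[U]|<2B_*$. We ask whether this criterion also
governs the nonlinear system \eqref{e:MHD} as $t\to\infty$. Dissipation
does not make the question perturbative: the sheet spreads to width
$\sqrt t$, so its Reynolds numbers tend to infinity.

For ideal fluids, current-vortex sheets were constructed locally in time
by Chen and Wang~\cite{CW} and Trakhinin~\cite{Tr} in the compressible
case, and by Sun, Wang and Zhang~\cite{SWZ} in the incompressible case.
Cai and Lei~\cite{CL} obtained global sheets in a two-dimensional strip.
Their solutions are close to a fluid at rest in a uniform field, so the
jumps are small.

For viscous fluids, Huang, Xin, Xu and Yuan~\cite{HXXY} proved the
asymptotic stability of compressible vortex layers of any amplitude on
$\mathbb T^2\times\R$, without a magnetic field. For dissipative MHD,
Couette flow in a uniform field was treated by Liss~\cite{Li} with
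periodic tangential variables, and by Qi, Wang and Wang~\cite{QWW} in
$\R^2$ for $\nu=\eta$. Liu, Masmoudi, Zhai and Zhao~\cite{LMZZ} proved
linear damping for ideal shear flows on $\mathbb T^2$ under Stern's
sub-Alfv\'enic condition~\cite{St}. To our knowledge, no global nonlinear
stability result was available for a sheet with a large jump and a
parallel field in the whole space. We prove one here. For a uniform
field it covers the entire range $0<|[U]|<2B_*$.

\subsection{The planar background}

Let $U_0,B_0$ be functions of bounded variation on $\R$, with limits
$U_\pm,B_\pm$, such that
\begin{equation}\label{e:mom}
 \int_\R(1+|y|)\bigl(|\mathrm dU_0|+|\mathrm dB_0|\bigr)<\infty .
\end{equation}
Then $(Ue_1,Be_1)$ solves \eqref{e:MHD} exactly, where
\begin{equation}\label{e:bg}
 U(\cdot,t)=e^{\nu t\pa_y^2}U_0,\qquad B(\cdot,t)=e^{\eta t\pa_y^2}B_0 .
\end{equation}
For the step function, $(U,B)=(\bar U,\bar B)(y/\sqrt t)$ with
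\begin{equation}\label{e:self}
\begin{gathered}
 \bar U(z)=U_-+[U]F(z/\sqrt\nu),\qquad \bar B(z)=B_-+[B]F(z/\sqrt\eta),\\
 F(z)=\frac1{\sqrt{4\pi}}\int_{-\infty}^ze^{-s^2/4}\dd s .
\end{gathered}
\end{equation}
Our stability condition involves only this layer:
\begin{equation}\label{e:H}
 \sup_\R(\bar U-\bar B)<\inf_\R(\bar U+\bar B),\qquad
 \text{neither $\bar U-\bar B$ nor $\bar U+\bar B$ is constant}.
\end{equation}

\subsection{The perturbation}

Put $w=(v,h)=(u-Ue_1,b-Be_1)$, and let $U',B'$ denote $y$-derivatives.
The fields $v,h$ are divergence free and satisfy
\begin{equation}\label{e:pert}
\begin{aligned}
 v_t+U\pa_1v-B\pa_1h+(U'v_d-B'h_d)e_1+\nabla p-\nu\Delta v
  &=h\cdot\nabla h-v\cdot\nabla v,\\
 h_t+U\pa_1h-B\pa_1v+(B'v_d-U'h_d)e_1-\eta\Delta h
  &=h\cdot\nabla v-v\cdot\nabla h .
\end{aligned}
\end{equation}
For a divergence-free initial value $w_0$, set
\begin{equation}\label{e:eps}
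 \epsilon=\nm{w_0}_{H^1(\R^d)}+\nm{w_0}_{L^1(\R^d)} .
\end{equation}

\subsection{Notation and constants}

We put $\mu=\min\{\nu,\eta\}$ and $\tau=1+t$. The $L^2$ norm and inner
product are $\nm\cdot$ and $\ip\cdot\cdot$, the latter linear in its first
argument. They are taken over $\R^d$ for solutions of \eqref{e:pert}, and
over $\R_y$ once a tangential frequency is fixed. Positive constants
$c,C$ may depend on $\nu,\eta,U_0,B_0$, but never on the time, the
frequency or the perturbation. Further dependence is shown by a
subscript, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Main results}

By a strong solution on $[0,T]$ we mean one with
$w\in C([0,T];H^1)\cap L^2(0,T;H^2)$.

\begin{theorem}[Stability]\label{t:main}
Let $d\in\{2,3\}$ and $\nu,\eta>0$, and assume \eqref{e:mom} and
\eqref{e:H}. For each $\delta\in(0,1/32]$ there is $\epsilon_0>0$ such
that, if $\epsilon\le\epsilon_0$, then \eqref{e:pert} has a unique global
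strong solution with $w(0)=w_0$. It satisfies
\begin{equation}\label{e:rate}
 \nm{\nabla^jw(t)}_{L^2}\le C_\delta\epsilon(1+t)^{-\frac{j+1}4+\delta}
\end{equation}
for $j=0,1$ and $t\ge0$, and for $j=2$ and $t\ge1$. For $t\ge1$,
\begin{equation}\label{e:unif}
\begin{aligned}
 \nm{w(t)}_{L^\infty}&\le C_\delta\epsilon\,t^{-\frac{d+2}8+\delta},\\
 \nm{(u,b)(t)-(\bar Ue_1,\bar Be_1)(y/\sqrt t)}_{L^\infty}
 &\le C_\delta\epsilon\,t^{-\frac{d+2}8+\delta}+Ct^{-\frac12}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}[Instability]\label{t:inst}
Let $d\in\{2,3\}$, $\nu,\eta>0$ and $B_\pm>0$, and assume \eqref{e:mom}
and \eqref{e:KH}. There are $c,t_*>0$ with the following property. For
each $t\ge t_*$ there are divergence-free Schwartz data $w_0\ne0$, with
$\epsilon$ as small as we please, whose strong solutions exist on $[0,t]$
and satisfy
\[
 \nm{w(t)}_{L^2}\ge e^{c\sqrt t}\,\epsilon .
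\]
\end{theorem}

\begin{corollary}[The sharp threshold]\label{c:sharp}
Assume \eqref{e:mom} and $B_+=B_-=B_*>0$. For all $\nu,\eta>0$, the
conclusion of Theorem~\ref{t:main} holds if $0<|[U]|<2B_*$, and that of
Theorem~\ref{t:inst} holds if $|[U]|>2B_*$.
\end{corollary}

\begin{remark}[Comparison with periodic layers]
On $\mathbb T^{d-1}\times\R$, the setting of~\cite{HXXY}, every nonzero
tangential mode is damped at a fixed rate, which eventually exceeds the
shear $t^{-1/2}$. No threshold for the jump appears there. In $\R^d$ the
frequencies $|k|\ll t^{-1/2}$ are present at all times.
Theorem~\ref{t:inst} shows that dissipation alone cannot control them.
\end{remark}

\begin{remark}[Large planar profiles]
No smallness, monotonicity or sign condition is placed on $U_0,B_0$.
The initial profile may contain super-Alfv\'enic jets or reversals of the
field. These affect $\epsilon_0$ and $C_\delta$, but not \eqref{e:H}.
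\end{remark}

\begin{remark}[Unequal fields and the scope of the results]
The inequality in \eqref{e:H} holds whenever $|[U]|<2\min B_\pm$.
If $\nu=\eta$, the functions $\bar U\pm\bar B$ are monotone, and it is
equivalent to $|[U]|<B_++B_-$. For distinct end states, the second part
of \eqref{e:H} fails only if $\nu=\eta$ and $|[U]|=|[B]|$. We do not
treat states that satisfy neither \eqref{e:H} nor \eqref{e:KH}. For a
vortex sheet in a uniform field this omits only $|[U]|=2B_*$.
Theorem~\ref{t:inst} excludes every bound
$\nm{w(t)}\le C\epsilon\tau^m$; it does not assert that the perturbation
reaches order one. The rates in Theorem~\ref{t:main} are not claimed to
be optimal, and $\epsilon_0$ is not explicit.
\end{remark}

\subsection{Difficulties and method}

The coupling terms in \eqref{e:pert} have coefficients of size
$t^{-1/2}$. The usual energy therefore permits the growth $e^{C\sqrt t}$,
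and by Theorem~\ref{t:inst} such growth can occur. We work at each
tangential frequency $k$ and distinguish three ranges of time, separated
by $t\sim|k_1|^{-1}$ and $t\sim|k|^{-2}$.

\paragraph{The displacement of the layer.}
Dividing the magnetic flux perturbation by $B$ gives, up to a factor, the
displacement of the field lines. Subtracting the displaced background
removes the couplings of size $t^{-1/2}$. This is the good unknown of MHD
boundary layer theory, due to Liu, Xie and Yang~\cite{LXY} and
G\'erard-Varet and Prestipino~\cite{GP}. While $|k_1|t$ is bounded, we
control it by comparison with the heat flow (Lemma~\ref{l:long}).

\paragraph{The mixed energy.}
For large $|k_1|t$ we start from the energy of Frieman and
Rotenberg~\cite{FR}, which is positive for sub-Alfv\'enic flows.
If $\nu\ne\eta$, its dissipation is indefinite near the threshold. The
bad term couples Alfv\'en waves that travel in opposite directions.
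Lemma~\ref{l:mix} cancels it by a correction built from the operator
$-\Delta(|k_1|-\Delta)^{-1}$.

\paragraph{Local decay in the layer.}
A potential of size $t^{-1}$ remains, concentrated in $|y|\lesssim\sqrt t$.
Its coefficient is not small, and it could produce a large power of $t$.
Since the speeds $U\pm B$ vary across the layer, Alfv\'en waves are
phase mixed there~\cite{HP}. Lemma~\ref{l:loc} deduces that the layer
holds an arbitrarily small part of the energy on average. The argument is
qualitative, in the spirit of~\cite{CKRZ}, and removes the pressure by
testing with functions of mean zero.

\paragraph{Decay and continuation.}
Each frequency then grows at most like $t^\delta$ (Lemma~\ref{l:slow}).
As in the work of Li and Liu~\cite{LL} on planar contact waves, a small
power of growth about the exact background is acceptable, because the
additional space directions supply decay. Here the decay comes from
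integration in $k$ and Fourier splitting~\cite{Sc}; see
Lemma~\ref{l:dec}.

Sections~\ref{s:bg} and~\ref{s:eq} collect the background bounds and the
equations. Section~\ref{s:en} contains the estimates at a fixed
frequency. Section~\ref{s:dec} derives decay under \eqref{e:H} and growth
under \eqref{e:KH}, and Section~\ref{s:proof} proves the theorems. The
local theory is in Appendix~\ref{a:loc}.

\section{Background estimates}\label{s:bg}

Put
\begin{equation}\label{e:G}
 G(y,t)=\sqrt t\,|(U',B')|+t\,|(U'',B'')| .
\end{equation}

\begin{lemma}\label{l:bg}
The functions $U,B$ are bounded. For $t>0$, $j=1,2$ and $1\le q\le\infty$,
\begin{equation}\label{e:b1}
 \nm{\pa_y^j(U,B)}_{L^q}\le Ct^{-\frac j2+\frac1{2q}} .
\end{equation}
For $t\ge1$, with $W=1+|y|/\sqrt t$,
\begin{gather}
 \nm{WG}_{L^\infty}+t^{-\frac12}\nm{WG}_{L^1}\le C,\qquad
 |(U,B)(y,t)-(\bar U,\bar B)(y/\sqrt t)|\le Ct^{-\frac12},\label{e:b2}\\
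 \nm{(|y|+\sqrt t)^{\frac12}(U',B')}_{L^2}\le C,\label{e:b3}\\
 \nm{|y|^{\frac12}(U',B')}_{L^1}
 +\nm{(U-U_\pm,B-B_\pm)}_{L^2(\R_\pm)}\le Ct^{\frac14}.\label{e:b4}
\end{gather}
\end{lemma}

\begin{proof}
We have $U(y,t)=U_-+\int F((y-z)/\sqrt{\nu t})\dd U_0(z)$, and similarly
for $B$. Hence
\[
 G(y,t)\le C\int e^{-c|y-z|^2/t}\bigl(|\mathrm dU_0|+|\mathrm dB_0|\bigr)(z).
\]
This gives \eqref{e:b1}. For $t\ge1$,
$W\le(1+|y-z|/\sqrt t)(1+|z|)$, and $F$ is Lipschitz, so \eqref{e:mom}
gives \eqref{e:b2}. The weighted bounds on $(U',B')$ follow from those on
$WG$. Finally, $\nm{U-U_\pm}_{L^1(\R_\pm)}\le\nm{yU'}_{L^1}\le C\sqrt t$,
and the same holds for $B$. Interpolation with $L^\infty$ completes
\eqref{e:b4}.
\end{proof}

Since $\bar B\ge\min B_\pm>0$, we can fix $T_0\ge2$ such that
\begin{equation}\label{e:pos}
 B\ge c\qquad(t\ge T_0).
\end{equation}
A Galilean change in $x_1$ subtracts a constant from $U$ and preserves
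the norms in both theorems. Under \eqref{e:H} we subtract the midpoint of
the gap between the ranges of $\bar U-\bar B$ and $\bar U+\bar B$. After
increasing $T_0$,
\begin{equation}\label{e:sub}
 B-|U|\ge c\qquad(t\ge T_0).
\end{equation}
Section~\ref{s:eq} and Lemma~\ref{l:long} use only \eqref{e:pos}.

\section{Perturbation equations and basic estimates}\label{s:eq}

\subsection{Basic estimates}

\begin{lemma}\label{l:basic}
There is $\epsilon_*>0$ such that a strong solution on $[0,T]$ with
$\sup_{[0,T]}\nm w_{H^1}\le\epsilon_*$ satisfies
\begin{gather}
 \frac{\mathrm d}{\mathrm dt}\nm w^2+2\mu\nm{\nabla w}^2
 \le C_0t^{-\frac12}\nm w^2,\label{e:L2}\\
 \nm{w(t)}_{H^1}^2+\int_0^t\nm{\nabla^2w}^2\dd s
 \le Ce^{C\sqrt t}\nm{w_0}_{H^1}^2 .\label{e:H1}
\end{gather}
If also $\nm{w(t)}\le K\tau^{-\alpha}$ on $[0,T]$, where
$K\ge\nm{w_0}_{H^1}$ and $0\le\alpha\le1$, then
\begin{equation}\label{e:high}
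 \nm{\nabla w(t)}\le CK\tau^{-\alpha-\frac14}\quad(0\le t\le T),\qquad
 \nm{\nabla^2w(t)}\le CK\tau^{-\alpha-\frac12}\quad(1\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
The terms with $U\pa_1$ and $B\pa_1$ form a skew-adjoint operator, and
the quadratic terms do no work. Thus \eqref{e:b1} gives \eqref{e:L2}.
Put $Y_j=\nm{\nabla^jw}^2$. For $j=1,2$, the Gagliardo--Nirenberg
inequalities bound $\nm{\nabla^j(w\otimes w)}$ by
$C\nm w_{L^3}\nm{\nabla^jw}_{L^6}$ if $d=3$, and by
$C\nm w_{L^4}\nm{\nabla^jw}_{L^4}$ if $d=2$. In both cases
\begin{equation}\label{e:prod}
 \nm{\nabla^j(w\otimes w)}\le C\nm w_{H^1}\nm{\nabla^{j+1}w}.
\end{equation}
Apply $\nabla^j$ to \eqref{e:pert} and test with $\nabla^jw$. Integrate by
parts once in the quadratic terms and in the terms containing $U',B'$.
For small $\epsilon_*$ the case $j=1$ reads
\[
 Y_1'+\mu Y_2\le Ct^{-\frac12}Y_1+C\nm{(U',B')w}^2 .
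\]
The trace inequality gives
\begin{equation}\label{e:trace}
 \nm{(U',B')w}\le\nm{(U',B')}_{L^2(\R)}\sup_y\nm{w(\cdot,y)}_{L^2(\R^{d-1})}
 \le Ct^{-\frac14}\nm w_{H^1},
\end{equation}
and Gronwall's inequality proves \eqref{e:H1}.

For $t\ge1/2$ we use the $L^\infty$ bounds in \eqref{e:b1} instead:
\[
 Y_j'+\mu Y_{j+1}\le Ct^{-\frac12}Y_j+C\sum_{i<j}t^{i-j}Y_i,\qquad j=1,2 .
\]
The case $j=2$ is justified by difference quotients, from any time at
which $Y_2$ is finite. Since $Y_j\le(Y_{j-1}Y_{j+1})^{1/2}$, Young's
inequality yields
\[
 Y_j'+t^{-\frac12}Y_j\le C\sum_{i<j}t^{i-j}Y_i .
\]
For $T\le1$ the estimate \eqref{e:H1} suffices. Otherwise it provides a
time in $[1/2,1]$ at which $Y_1+Y_2\le CK^2$. Integrating from there with
the factor $e^{2\sqrt t}$, first for $j=1$ and then for $j=2$, proves
\eqref{e:high}.
\end{proof}

We increase $T_0$ for the last time, so that $C_0T_0^{-1/2}\le\mu$.

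\subsection{Equations at a fixed frequency}

Fix $k\in\R^{d-1}$ with $k_1\ne0$ and $\kappa=|k|\le1$, and put
$\theta=k_1/\kappa$. At this frequency $\nabla=(ik,\pa_y)$ and
$\Delta=\pa_y^2-\kappa^2$. We consider solutions
$w=(v,h)\in C_tL^2_y\cap L^2_tH^1_y$ of the forced linear system
\begin{equation}\label{e:lin}
\begin{aligned}
 (\pa_t+ik_1U-\nu\Delta)v-ik_1Bh+(U'v_d-B'h_d)e_1+\nabla p&=f,\\
 (\pa_t+ik_1U-\eta\Delta)h-ik_1Bv+(B'v_d-U'h_d)e_1&=g .
\end{aligned}
\end{equation}
Here $v,h,f,g$ are divergence free, and
$\rho(t)=\nm{(-\Delta)^{-1/2}(f,g)(t)}$ is locally square integrable.
Write
\[
 D=(i\kappa,\pa_y),\qquad D^\perp=(\pa_y,-i\kappa),\qquad e=(1,0).
\]
Then $\ip{Dz}{D\tilde z}=\ip{-\Delta z}{\tilde z}$,
$\ip{Dz}{D^\perp\tilde z}=0$ and
\begin{equation}\label{e:agm}
 \nm z_{L^\infty}\le\kappa^{-\frac12}\nm{Dz}.
\end{equation}

Let $v_\parallel$ be the component of $v$ along $(k/\kappa,0)$. If $d=3$,
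let $v_\perp$ be its component along $(k_2,-k_1,0)/\kappa$. The divergence
constraints give scalar functions $\phi,a,q_v,q_h$ with
\[
 (v_\parallel,v_d)=D^\perp\phi,\quad(h_\parallel,h_d)=D^\perp a,\quad
 (f_\parallel,f_d)=D^\perp q_v,\quad(g_\parallel,g_d)=D^\perp q_h,
\]
and $\nm{(q_v,q_h)}\le\rho$. As in Squire's transformation, these
components obey a closed system:
\begin{equation}\label{e:pol}
\begin{aligned}
 (\pa_t+ik_1U-\nu\Delta)D^\perp\phi-ik_1BD^\perp a
   -ik_1(U'\phi-B'a)e+Dp&=D^\perp q_v,\\
 (\pa_t+ik_1U-\eta\Delta)D^\perp a-ik_1BD^\perp\phi
   -ik_1(B'\phi-U'a)e&=D^\perp q_h .
\end{aligned}
\end{equation}
The last component of the second row and the divergence of the first give
\begin{equation}\label{e:ap}
 (\pa_t-\eta\Delta)a=ik_1(B\phi-Ua)+q_h,\qquad
 \Delta p=-2ik_1(U'v_d-B'h_d).
\end{equation}

\begin{lemma}\label{l:init}
One has
$\nm{w(T_0)}+\nm{a(T_0)}_{L^\infty}
\le C\bigl(\nm{w(0)}_{L^1}+\nm\rho_{L^2(0,T_0)}\bigr)$.
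\end{lemma}

\begin{proof}
Let $w^0=(e^{\nu t\Delta}v(0),e^{\eta t\Delta}h(0))$, so that
$\nm{w^0}\le Ct^{-1/4}\nm{w(0)}_{L^1}$. The background terms in
\eqref{e:lin} are divergences of tensors bounded by $C|w|$. For instance,
$ik_1Uv+U'v_de_1=\Div(Ue_1\otimes v+v\otimes Ue_1)$. Hence $z=w-w^0$ obeys
\[
 \frac{\mathrm d}{\mathrm dt}\nm z^2\le C(\nm z^2+\nm{w^0}^2+\rho^2),
 \qquad z(0)=0 .
\]
This bounds $\nm{w(T_0)}$ and $\nm w_{L^2(0,T_0;L^2)}$. Next,
$a_y=h_\parallel$ gives $\nm{a(0)}_{L^\infty}\le\nm{w(0)}_{L^1}$. By
\eqref{e:ap},
\[
 \nm{a(T_0)}_{L^\infty}\le\nm{a(0)}_{L^\infty}
 +C\int_0^{T_0}(T_0-s)^{-\frac14}(\nm w+\rho)\dd s,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The good unknowns}

For $t\ge T_0$ put
\begin{equation}\label{e:good}
\begin{gathered}
 \xi=\frac aB,\qquad\chi=\phi-U\xi,\qquad N=N_t(\phi,a)=\nm{D\xi}+\nm{D\chi},\\
 V=D^\perp\phi-U'\xi e=D^\perp\chi+UD^\perp\xi,\qquad
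 H=D^\perp a-B'\xi e=BD^\perp\xi .
\end{gathered}
\end{equation}
Thus $(V_2,H_2)=(v_d,h_d)$, and \eqref{e:b1} gives
\begin{equation}\label{e:Nup}
 \nm{(V,H)}\asymp N_t(\phi,a)
 \le C\bigl(\nm{D(\phi,a)}+t^{-\frac14}\nm a_{L^\infty}\bigr).
\end{equation}
With $\mathcal A_mz=(mz_y)_y-\kappa^2mz$, define $\psi\in H^1$ by
\begin{equation}\label{e:psi}
 \Delta\psi=\mathcal A_{B^2-U^2}\xi-2\mathcal A_U\chi .
\end{equation}
Testing with $\psi$ shows that $\nm{D\psi}\le CN$. We also set
\begin{equation}\label{e:S}
\begin{aligned}
 S_V&=(\nu-\eta)U'\Delta\xi+2\Bigl(\nu U''-\eta\frac{U'B'}B\Bigr)\xi_y
      -\frac{U'}Bq_h,\\
 S_H&=2\eta\Bigl(B''-\frac{(B')^2}B\Bigr)\xi_y-\frac{B'}Bq_h .
\end{aligned}
\end{equation}

\begin{lemma}\label{l:eq}
For $t\ge T_0$,
\begin{gather}
 (\pa_t-\nu\Delta)\phi=ik_1(U\chi+\psi)+q_v,\qquad
 (\pa_t-\eta\Delta)a=ik_1B\chi+q_h,\label{e:heat}\\
 \xi_t=ik_1\chi+\eta\Delta\xi+2\eta\frac{B'}B\xi_y+\frac{q_h}B,\label{e:xi}
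\end{gather}
and
\begin{equation}\label{e:VH}
\begin{aligned}
 (\pa_t-\nu\Delta)V+ik_1(UV-BH)+Dp&=D^\perp q_v+S_Ve,\\
 (\pa_t-\eta\Delta)H+ik_1(UH-BV)&=D^\perp q_h+S_He .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The equation for $a$ is \eqref{e:ap}, and $B_t=\eta B''$ turns it into
\eqref{e:xi}. Applying $D^\perp\cdot$ to the first row of \eqref{e:pol}
gives
\[
 \Delta\bigl[(\pa_t-\nu\Delta)\phi-q_v\bigr]
 =ik_1\bigl[(B\Delta a-B''a)-(U\Delta\phi-U''\phi)\bigr].
\]
The two parentheses on the right equal $\mathcal A_{B^2}\xi$ and
$\mathcal A_{U^2}\xi+2\mathcal A_U\chi-\Delta(U\chi)$. This proves
\eqref{e:heat}. Since $U',B'$ solve heat equations, \eqref{e:xi} implies
\begin{equation}\label{e:shift}
\begin{aligned}
 (\pa_t+ik_1U-\nu\Delta)(U'\xi)&=ik_1U'\phi-S_V,\\
 (\pa_t+ik_1U-\eta\Delta)(B'\xi)&=ik_1B'\phi-S_H .
\end{aligned}
\end{equation}
Multiply by $e$, subtract from \eqref{e:pol} and use $a=B\xi$ to obtain
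\eqref{e:VH}.
\end{proof}

\section{Energy estimates at a fixed frequency}\label{s:en}

\subsection{Long waves}

\begin{lemma}\label{l:long}
For $0\le c_0\le\mu/2$ and $t\ge T_0$,
\[
 e^{c_0\kappa^2t}N(t)\le Ce^{C|k_1|(t-T_0)}
 \Bigl[N(T_0)+\Bigl(\int_{T_0}^te^{2c_0\kappa^2s}\rho^2\dd s\Bigr)^{\frac12}\Bigr].
\]
\end{lemma}

\begin{proof}
Let $\mathcal T(t)=\operatorname{diag}(e^{\nu t\Delta},e^{\eta t\Delta})$.
We first show that, for all $\phi,a\in H^1$,
\begin{equation}\label{e:T}
 N_t\bigl(\mathcal T(t-s)(\phi,a)\bigr)
 \le Ce^{-\mu\kappa^2(t-s)/2}N_s(\phi,a)\qquad(T_0\le s\le t).
\end{equation}
Normalize $N_s(\phi,a)=1$, form $\xi,\chi$ at time $s$, and put
$\xi_0=\xi|_{y=0}$. Then $|\xi_0|\le\kappa^{-1/2}$ and
$|\xi-\xi_0|\le|y|^{1/2}$. Define
\[
 \tilde\phi=e^{\nu(t-s)\pa_y^2}\bigl[\chi+U(s)(\xi-\xi_0)\bigr],\qquad
 \tilde a=e^{\eta(t-s)\pa_y^2}\bigl[B(s)(\xi-\xi_0)\bigr].
\]
By \eqref{e:b3}, $\nm{(\tilde\phi_y,\tilde a_y)}\le C$. Moreover
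$|\tilde a|\le C(|y|+\sqrt t)^{1/2}$. With
$e_\nu=e^{-\nu\kappa^2(t-s)}$ and $e_\eta=e^{-\eta\kappa^2(t-s)}$,
\eqref{e:bg} gives
\[
 \mathcal T(t-s)(\phi,a)
 =\bigl(e_\nu(\xi_0U+\tilde\phi),\,e_\eta(\xi_0B+\tilde a)\bigr),
\]
where $U,B$ are evaluated at time $t$. The functions $\xi,\chi$ of this
pair are
\[
 e_\eta\Bigl(\xi_0+\frac{\tilde a}B\Bigr),\qquad
 (e_\nu-e_\eta)\xi_0U+e_\nu\tilde\phi-e_\eta\frac UB\tilde a .
\]
Their $y$-derivatives satisfy the bound in \eqref{e:T}, by \eqref{e:b3},
$\nm{U'}\le Ct^{-1/4}$ and
\[
 |e_\nu-e_\eta|\le C(\kappa^2t)^{\frac14}e^{-\mu\kappa^2(t-s)/2}.
\]
For the undifferentiated part, use
$\nm{(\xi,\chi)}\asymp\nm{(\phi,a)}$ at both times. This proves \eqref{e:T}.

Next let $z=\int_{T_0}^t\mathcal T(t-s)(q_v,q_h)\dd s$. The $H^1$ energy
estimate and the $L^2$--$L^\infty$ bound for the heat flow give
\[
 \nm{Dz}^2\le C\int_{T_0}^te^{-\mu\kappa^2(t-s)}\rho^2\dd s,\qquad
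 \nm z_{L^\infty}\le C\int_{T_0}^t(t-s)^{-\frac14}e^{-\mu\kappa^2(t-s)}\rho\dd s .
\]
By \eqref{e:Nup} and the Cauchy--Schwarz inequality, $N_t(z)^2$ has the
same bound as $\nm{Dz}^2$. The other source in \eqref{e:heat} satisfies
\[
 N_s(U\chi+\psi,B\chi)=\nm{D\chi}+\nm{D\psi}\le CN(s).
\]
Duhamel's formula, \eqref{e:T} and Gronwall's inequality prove the lemma.
\end{proof}

\subsection{The mixed energy}

For the rest of this section assume \eqref{e:H}, and hence \eqref{e:sub}.
Put $r^\pm=V\pm H$, $r=(r^+,r^-)$, $Z^\pm=U\pm B$ and
$\nu_\pm=(\nu\pm\eta)/2$. Then $\nm r\asymp N$, and \eqref{e:VH} becomes
\begin{equation}\label{e:r}
 r^\pm_t+ik_1Z^\mp r^\pm+Dp=\nu_+\Delta r^\pm+\nu_-\Delta r^\mp+F^\pm,
\end{equation}
where $F^\pm=D^\perp(q_v\pm q_h)+(S_V\pm S_H)e$. Define
\[
 \ell(z)=t^{-\frac12}\nm{G^{\frac12}z},\qquad A=\nm{Dr},\qquad L=\ell(r).
\]
By \eqref{e:b2}, $\ell(z)\le Ct^{-1/2}\nm z$. From $D^\perp\xi=H/B$ we get
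$|\Delta\xi|\le C(|Dr|+t^{-1/2}G|r|)$. Therefore \eqref{e:S} gives
\begin{equation}\label{e:F}
 |\ip{F^\pm}z|\le C\rho\nm{Dz}+C(A+L+\rho)\ell(z).
\end{equation}

\begin{lemma}\label{l:mix}
There are $\Lambda_0\ge1$ and a functional $E(t)\asymp\nm{r(t)}^2$ such that
\begin{equation}\label{e:E}
 E'+cA^2\le C(L^2+\rho^2)\qquad\text{if }t\ge T_0,\quad|k_1|t\ge\Lambda_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\iota=(|k_1|t)^{-1/2}\le1$ and
\[
 M=|k_1|(|k_1|-\Delta)^{-1},\qquad P=I-M,\qquad
 \mathcal R=(A+L+\rho)(L+\rho+\iota A).
\]
Then $0\le P,M\le I$, $|k_1|P=-\Delta M$ and
$\nm{Pz}\le|k_1|^{-1/2}\nm{Dz}$. Below, $m$ stands for any of
$1$, $Z^\pm$, $B^{-1}$ and $1\mp U/B$. Thus $\nm{m'z}\le C\ell(z)$ and
$|m_t|\le CG/t$.

\emph{Error terms.} Call $z$ admissible if $\nm{Dz}\le C(A+L)$ and
$\ell(z)\le C(L+\iota A)$. The functions $r^\pm$ are admissible.
Multiplication by $m$ preserves admissibility, and so do $P$ and $M$,
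because $\ell(Pz)\le C\iota\nm{Dz}$. For admissible $z,\tilde z$, each of
\begin{equation}\label{e:err}
 \ip{F^\pm}z,\quad\ip{m_tz}{\tilde z},\quad\ip{m'z}{\tilde z_y},\quad
 k_1\ip{[P,m]z}{\tilde z},\quad\ip{Dp}{mPz}
\end{equation}
is $O(\mathcal R)$. For the first three this follows from \eqref{e:F} and
the definitions. For the fourth, use the identity
\[
 |k_1|[P,m]=-M(\pa_ym'+m'\pa_y)M,
\]
in which $\pa_ym'$ means $z\mapsto(m'z)_y$. It reduces the term to two
of the third type. For the fifth, \eqref{e:ap} and \eqref{e:b2} give
\[
 \nm{\Delta p}\le C|k_1|L,\qquad
 \nm{Dp}_{L^\infty}\le\nm{\Delta p}_{L^1}\le C|k_1|t^{\frac14}L .
\]
As $\nm{m'}\le Ct^{-1/4}$, we have $\nm{D(mDp)}\le C|k_1|L$. Hence
\[
 |\ip{Dp}{mPz}|=|k_1|^{-1}|\ip{D(mDp)}{DMz}|\le CL\nm{Dz}.
\]

\emph{Three identities.} Put $m^\pm=1\mp U/B\ge c$,
$A_P=\nm{P^{1/2}Dr}\le A$ and
\[
 E_0=\frac12\sum_\pm\ip{m^\pm r^\pm}{r^\pm},\qquad
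 E_1=\frac12\ip{Pr}r,\qquad
 E_2=\frac{k_1}{|k_1|}\Ima\ip{Pr^+}{B^{-1}r^-}.
\]
We differentiate these with \eqref{e:r} and use \eqref{e:err}. In $E_0'$
the transport terms vanish. The pressure also drops out, since
$m^+r^++m^-r^-=2D^\perp\chi$. As $m^++m^-=2$,
\begin{equation}\label{e:E0}
 E_0'=-\nu_+\sum_\pm\ip{m^\pm Dr^\pm}{Dr^\pm}
      -2\nu_-\Rea\ip{Dr^+}{Dr^-}+O(\mathcal R).
\end{equation}
In $E_1'$ the transport terms equal
$\frac{k_1}{2i}\ip{[P,Z^\mp]r^\pm}{r^\pm}$. Since $\nu_+-|\nu_-|=\mu$,
\begin{equation}\label{e:E1}
 E_1'\le-\mu A_P^2+C\mathcal R .
\end{equation}
In $E_2'$, the equations of $r^+$ and $r^-$ are paired with the
admissible functions $P(B^{-1}r^-)$ and $B^{-1}Pr^+$. Up to
$O(\mathcal R)$, each diffusion term contains a factor $PDr$ and is
$O(A_PA)$. Up to a commutator, the transport terms give
\[
 \frac{k_1}{|k_1|}\Ima\Bigl(ik_1\ip{(Z^+-Z^-)Pr^+}{B^{-1}r^-}\Bigr)
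 =2|k_1|\Rea\ip{Pr^+}{r^-}=2\Rea\ip{MDr^+}{Dr^-}.
\]
Replacing $M$ by $I$ costs $O(A_P^2)$, so
\begin{equation}\label{e:E2}
 E_2'=2\Rea\ip{Dr^+}{Dr^-}+O(A_PA+\mathcal R).
\end{equation}

\emph{Conclusion.} Let $E=E_0+\nu_-E_2+KE_1$. Since
$|E_2|\le CE_1^{1/2}\nm r$, we have $E\asymp\nm r^2$ for a large fixed
$K$. The cross terms in \eqref{e:E0} and \eqref{e:E2} cancel, and
\[
 E'\le-cA^2+CA_PA-K\mu A_P^2+C_K\mathcal R .
\]
Choose $K$ so large that the second term is absorbed by half of the first
and by the third. Young's inequality then gives \eqref{e:E} once $\iota$
is small.
\end{proof}

\subsection{Local decay in the layer}

\begin{lemma}\label{l:loc}
For every $\delta>0$ there is $\Lambda\ge\Lambda_0$ such that, if
$T\ge T_0$, $|k_1|T\ge\Lambda$ and $\kappa^2T\le\Lambda^{-1}$, then
\begin{equation}\label{e:loc}
 \int_T^{2T}L^2\dd t\le\delta\Bigl[\sup_{[T,2T]}\nm r^2
 +\int_T^{2T}(A^2+\rho^2)\dd t\Bigr].
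\end{equation}
\end{lemma}

\begin{proof}
Consider a sequence of frequencies, times and solutions for which
\[
 |k_1|T\to\infty,\qquad\kappa^2T\to0,
\]
and the bracket in \eqref{e:loc} equals one. It suffices to prove that
the left side tends to zero along a subsequence. We omit the index. Note
that $T=(k_1T)^2/(k_1^2T)\to\infty$.

By \eqref{e:agm}, the second components satisfy
$\nm{r_2^\pm}_{L^\infty}\le C\kappa\nm{(\xi,\chi)}_{L^\infty}\le C\kappa^{1/2}$.
Their contribution to $\int L^2\dd t$ is at most $C\kappa\sqrt T\to0$.
The same bound and \eqref{e:ap} give
\begin{equation}\label{e:py}
 \kappa\nm{p_y}\le\nm{\Delta p}\le C|k_1|\kappa^{\frac12}T^{-\frac14}.
\end{equation}
We treat $r_1^+$; the proof for $r_1^-$ is the same. For $1\le s\le2$ put
\[
 z(s,\zeta)=T^{\frac14}r_1^+(\sqrt T\zeta,Ts),\qquad
 Z_T(s,\zeta)=Z^-(\sqrt T\zeta,Ts).
\]
Then $\sup_s\nm z\le1$ and $\int_1^2\nm{z_\zeta}^2\dd s\le1$. By
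\eqref{e:b2}, $Z_T$ converges uniformly to
$Z_\infty=(\bar U-\bar B)(\zeta/\sqrt s)$.

Let $\varphi\in C_c^\infty(\R)$ be real with mean zero, and put
$\alpha_\varphi(s)=\ip z\varphi$. Test the first component of \eqref{e:r}
with $\varphi_T=T^{-1/4}\varphi(y/\sqrt T)$. The primitive of $\varphi_T$
has norm at most $C_\varphi\sqrt T$, so \eqref{e:py} implies
\[
 T\kappa|\ip p{\varphi_T}|\le C_\varphi|k_1|T(\kappa^2T)^{\frac14}.
\]
Since $\nm{D\varphi_T}+\ell(\varphi_T)\le C_\varphi T^{-1/2}$, the right
side of \eqref{e:r} contributes at most $C_\varphi\sqrt T(A+L+\rho)$ to
$\alpha_\varphi'$. This is bounded in $L^2(1,2;\mathrm ds)$. Thus
\begin{equation}\label{e:al}
 \frac{i}{k_1T}\,\alpha_\varphi'=\ip{Z_Tz}\varphi+o(1)\qquad\text{in }L^2(1,2).
\end{equation}

The functions $\Gamma_T=z(s,\zeta)\overline{z(s,\zeta')}$ are bounded in
$L^2((1,2)\times\R^2)$. Pass to a weak limit $\Gamma$. Take a second test
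function $\tilde\varphi$ of the same kind and $\sigma\in C_c^\infty(1,2)$.
Integration by parts gives
\[
 \frac i{k_1T}\int_1^2\sigma\,
 (\alpha_\varphi\overline{\alpha_{\tilde\varphi}})'\dd s\to0 .
\]
By \eqref{e:al} this means that
\[
 \iiint\bigl[Z_\infty(s,\zeta)-Z_\infty(s,\zeta')\bigr]\Gamma\,
 \sigma(s)\varphi(\zeta)\tilde\varphi(\zeta')\dd\zeta\dd\zeta'\dd s=0 .
\]
Test functions of mean zero are dense in $L^2(\R)$, and $Z_\infty$ is
bounded. Hence $[Z_\infty(s,\zeta)-Z_\infty(s,\zeta')]\Gamma=0$. By
\eqref{e:H}, $Z_\infty(s,\cdot)$ is a nonconstant real analytic function,
so the bracket vanishes only on a null set. Therefore $\Gamma=0$, and
\begin{equation}\label{e:weak}
 \int_1^2|\ip z\varphi|^2\dd s\to0\qquad\text{for every }\varphi\in L^2(\R).
\end{equation}

Let $\varphi_0,\varphi_1,\dots$ be the cosine basis of $L^2(-R,R)$. Then
\[
 \nm z_{L^2(-R,R)}^2\le\sum_{j<J}|\ip z{\varphi_j}|^2
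 +\Bigl(\frac{2R}{\pi J}\Bigr)^2\nm{z_\zeta}^2 .
\]
As $J$ is arbitrary, \eqref{e:weak} shows that $z\to0$ in
$L^2((1,2)\times(-R,R))$. By \eqref{e:b2}, the contribution of $r_1^+$ to
$\int L^2\dd t$ is at most
\[
 C\int_1^2\!\!\int_\R\frac{|z|^2}{1+|\zeta|}\dd\zeta\dd s\le o(1)+\frac CR .
\]
Letting $R\to\infty$ finishes the proof.
\end{proof}

\subsection{Closing the estimate}

Since $A^2\ge\kappa^2\nm r^2$ and $L^2\le C\nm r^2/t$, we can fix
$c_0\in(0,\mu/2]$ such that \eqref{e:E} implies
\begin{equation}\label{e:Ecr}
 E'+3c_0\kappa^2E\le Ct^{-1}E+C\rho^2 .
\end{equation}
Define the nondecreasing function
\begin{equation}\label{e:I}
 \mathcal I(t)=\Bigl(\nm{w(0)}_{L^1}^2
 +\int_0^te^{2c_0\kappa^2s}\rho^2\dd s\Bigr)^{\frac12}.
\end{equation}

\begin{lemma}\label{l:slow}
For every $\delta>0$ and $t\ge T_0$,
\begin{equation}\label{e:slow}
 N(t)\le C_\delta t^\delta e^{-c_0\kappa^2t}\mathcal I(t).
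\end{equation}
\end{lemma}

\begin{proof}
Take $\Lambda$ from Lemma~\ref{l:loc} for a small $\delta'$, and put
\[
 t_1=\max\{T_0,\Lambda/|k_1|\},\qquad t_2=\max\{t_1,(\Lambda\kappa^2)^{-1}\}.
\]
On $[T_0,t_1]$ we have $|k_1|(t-T_0)\le\Lambda$. There \eqref{e:slow}
holds without the factor $t^\delta$, by Lemma~\ref{l:init},
\eqref{e:Nup} and Lemma~\ref{l:long}.

Suppose that $t_2>t_1$, so that $\kappa^2t\le1$ on $[t_1,t_2]$. Let
$[T,2T]\subset[t_1,t_2]$ and $Q=\sup_{[T,2T]}E+\int_T^{2T}A^2\dd t$.
By \eqref{e:E} and \eqref{e:loc},
\[
 E(t)+c\int_T^tA^2\dd s\le E(T)+C\delta'Q+C\int_T^{2T}\rho^2\dd s
 \qquad(T\le t\le2T).
\]
For small $\delta'$ this first gives $Q\le C(E(T)+\int_T^{2T}\rho^2)$,
and then
\[
 E(2T)\le(1+C\delta')E(T)+C\int_T^{2T}\rho^2\dd s .
\]
Choose $\delta'$ with $1+C\delta'\le4^\delta$. Iterate from $T=t_1$ and
use \eqref{e:Ecr} on the last incomplete interval. This proves
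\eqref{e:slow} on $[t_1,t_2]$.

For $t\ge t_2$, apply Gronwall's inequality to $e^{2c_0\kappa^2t}E$ in
\eqref{e:Ecr}. The factor is bounded independently of $k$, because
$\kappa^2t_2\ge\Lambda^{-1}$ gives
$\int_{t_2}^\infty(Ct^{-1}-c_0\kappa^2)_+\dd t\le C_\Lambda$.
\end{proof}

\section{Decay and growth}\label{s:dec}

\subsection{Recovery of the perturbation}

\begin{lemma}\label{l:rec}
Assume \eqref{e:H}. For $\delta>0$ and $t\ge T_0$, solutions of
\eqref{e:lin} satisfy
\begin{equation}\label{e:rec}
 \nm{w(t)}\le C_\delta t^\delta
 \min\Bigl\{\sqrt t,\ \frac{1+(\kappa\sqrt t)^{-1/2}}{|\theta|}\Bigr\}
 e^{-c_0\kappa^2t}\mathcal I(t).
\end{equation}
\end{lemma}

\begin{proof}
The terms with $U',B'$ in \eqref{e:lin} contain only $v_d,h_d$, and
$\nm{(v_d,h_d)}\le CN$. Hence
\[
 \frac{\mathrm d}{\mathrm dt}\nm w^2+\mu\kappa^2\nm w^2
 \le Ct^{-\frac12}N\nm w+C\rho^2 .
\]
By Lemmas~\ref{l:init} and~\ref{l:slow},
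$Q=\sup_{[T_0,t]}e^{c_0\kappa^2s}\nm{w(s)}$ satisfies
$Q^2\le C\mathcal I^2+C_\delta t^{1/2+\delta}\mathcal IQ$. This gives the
first entry of the minimum.

For the second entry, \eqref{e:b1} and \eqref{e:agm} give
\begin{equation}\label{e:lay}
 \nm{(U',B')\xi}\le C(\kappa\sqrt t)^{-\frac12}N .
\end{equation}
Together with \eqref{e:good} and \eqref{e:slow}, this bounds
$D^\perp(\phi,a)$ and settles $d=2$. For $d=3$ put $\theta'=k_2/\kappa$ and
\[
 z=(V_\perp,H_\perp)
 =(\theta v_\perp-\theta'U'\xi,\ \theta h_\perp-\theta'B'\xi).
\]
The $\perp$ components of \eqref{e:lin} contain no pressure. Multiplying
them by $\theta$ and subtracting $\theta'$ times \eqref{e:shift}, we find
\[
\begin{aligned}
 (\pa_t-\nu\Delta)V_\perp+ik_1(UV_\perp-BH_\perp)&=\theta f_\perp+\theta'S_V,\\
 (\pa_t-\eta\Delta)H_\perp+ik_1(UH_\perp-BV_\perp)&=\theta g_\perp+\theta'S_H .
\end{aligned}
\]
Test with $z$ and integrate by parts once in the term $U'\Delta\xi$. The
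work of the right sides is at most
$C(\rho+t^{-1/2}N)(\nm{Dz}+t^{-1/2}\nm z)$. Thus
\[
 \frac{\mathrm d}{\mathrm dt}\nm z^2+\mu\kappa^2\nm z^2
 \le\frac\delta t\nm z^2+C_\delta\Bigl(\rho^2+\frac{N^2}t\Bigr).
\]
Use the integrating factor $t^{-\delta}e^{2c_0\kappa^2t}$. By
Lemmas~\ref{l:init} and~\ref{l:slow}, $\nm z$ is bounded by the right
side of \eqref{e:slow}. Now \eqref{e:lay} bounds
$|\theta|\nm{(v_\perp,h_\perp)}$ as required.
\end{proof}

\subsection{Decay of the nonlinear solution}

\begin{lemma}\label{l:dec}
Assume \eqref{e:H}, and let $0<\delta\le1/32$. For a strong solution of
\eqref{e:pert} on $[0,T]$ put
\[
 X=X(T)=\sup_{0\le t\le T}
 \bigl(\tau^{\frac14-\delta}\nm w+\tau^{\frac12-\delta}\nm{\nabla w}\bigr).
\]
If $X\le\epsilon_*$, then $X\le C_\delta(\epsilon+X^2)$.
\end{lemma}

\begin{proof}
For almost every $k$, the Fourier transform $\hat w(k,\cdot,t)$ in $x'$
solves \eqref{e:lin}, where $f,g$ are the transforms of the projected
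quadratic terms. These terms are divergences of tensors quadratic in $w$.
By the one-dimensional bound
$\nm z_{L^\infty}^2\le\nm z\nm{z_y}$ and H\"older's inequality in $x'$,
\[
 \rho\le C\int_{\R^{d-1}}\nm{w(x',\cdot)}_{L^4_y}^2\dd x'
 \le C\nm w^{\frac32}\nm{\pa_yw}^{\frac12}
 \le CX^2\tau^{-\frac58+2\delta}\le CX^2\tau^{-\frac9{16}} .
\]
Also $\nm{\hat w(k,\cdot,0)}_{L^1}\le C\epsilon$. Splitting the integral
in \eqref{e:I} at $t/2$, we obtain
\[
 e^{-2c_0\kappa^2t}\mathcal I(t)^2\le\frac{C(\epsilon+X^2)^2}{1+\kappa^2t}.
\]
For $t\ge2$ we claim that
\begin{equation}\label{e:int}
 \int_{|k|\le1}\min\Bigl\{t,\frac{1+(\kappa\sqrt t)^{-1}}{\theta^2}\Bigr\}
 \frac{\mathrm dk}{1+\kappa^2t}\le Ct^{-\frac12}\log t .
\end{equation}
Put $s=\kappa\sqrt t$. If $d=2$, then $\theta^2=1$, and the integral is
at most
\[
 2t^{-\frac12}\int_0^\infty\frac{\min\{t,1+s^{-1}\}}{1+s^2}\dd s .
\]
If $d=3$, use
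$\int_0^{2\pi}\min\{t,\beta^2/\cos^2\alpha\}\dd\alpha\le C\beta\sqrt t$.
The integral is then at most
\[
 Ct^{-\frac12}\int_0^{\sqrt t}\frac{(1+s^{-1})^{1/2}s}{1+s^2}\dd s .
\]
Both bounds give \eqref{e:int}.

Let $w_{\rm low}$ be the part of $w$ with $|k|\le1$. Lemma~\ref{l:rec},
applied with $\delta/2$, now yields
\[
 \nm{w_{\rm low}(t)}\le C_\delta(\epsilon+X^2)t^{-\frac14+\delta}
 \qquad(T_0\le t\le T).
\]
Since $\nm{\nabla w}^2\ge\nm w^2-\nm{w_{\rm low}}^2$ and
$C_0T_0^{-1/2}\le\mu$, \eqref{e:L2} gives
\[
 \frac{\mathrm d}{\mathrm dt}\nm w^2+\mu\nm w^2\le2\mu\nm{w_{\rm low}}^2
 \qquad(t\ge T_0).
\]
With \eqref{e:H1} for $t\le T_0$, we conclude that
$\nm w\le C_\delta(\epsilon+X^2)\tau^{-1/4+\delta}$ on $[0,T]$. The
gradient is bounded by \eqref{e:high} with $\alpha=1/4-\delta$.
\end{proof}

\subsection{Growth beyond the threshold}

In this subsection assume \eqref{e:KH}. We choose the frame in which
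$U_++U_-=0$, and define $\lambda>0$ by
\[
 \lambda^2=\frac{[U]^2}4-\frac{B_+^2+B_-^2}2
 =-\frac12\sum_\pm(B_\pm^2-U_\pm^2).
\]

\begin{lemma}\label{l:grow}
There is $\vartheta\in(0,1)$ such that the following holds for all small
$\omega>0$. Let $\omega\le\kappa\le2\omega$ and $k_1\ge\kappa/2$. Let
$(\phi,a)$ solve \eqref{e:pol} with $q_v=q_h=0$ and
\[
 \phi(0)=\omega^{-\frac12}e^{-\omega^2y^2},\qquad a(0)=0 .
\]
Then $\nm{D(\phi,a)(t)}\ge ce^{c\sqrt t}$ at $t=(\vartheta/\omega)^2$.
\end{lemma}

\begin{proof}
Put $R=\vartheta/\omega$, and take $\omega\le\vartheta^3$ with
$R^2\ge T_0$. Until the last step, constants are independent of
$\vartheta$ and $\omega$. Note that $k_1\asymp\kappa\asymp\omega$.

\emph{The initial interval.} For $t\le T_0$, by \eqref{e:b1} and
\eqref{e:agm}, the terms containing $k_1$ in \eqref{e:pol} have norm at
most $C\omega^{1/2}t^{-1/4}\nm{D(\phi,a)}$. The datum satisfies
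$\nm{D\phi(0)}\le C$ and $\nm{\Delta D\phi(0)}\le C\omega^2$. After
projecting out the pressure, Duhamel's formula gives
$\nm{D(\phi,a)(T_0)-D(\phi,a)(0)}\le C\omega^{1/2}$. By \eqref{e:agm} and
\eqref{e:Nup},
\begin{equation}\label{e:g0}
 \nm{\xi(T_0)}_{L^\infty}+\nm{\chi(T_0)-\phi(0)}_{L^\infty}+N(T_0)\le C .
\end{equation}

\emph{The motion of the sheet.} Let $T_0\le t\le R^2$. Fix a real
$j\in C_c^\infty(-1,1)$ with integral one. Put $j_R=R^{-1}j(\cdot/R)$ and
\[
 \alpha=\omega^{\frac12}\ip\xi{j_R},\qquad
 \beta=\omega^{\frac12}\ip\chi{j_R},\qquad\gamma_\pm=\lambda\alpha\pm i\beta .
\]
Then $|\gamma_\pm|\le C\min\{N,\nm{D(\phi,a)}\}$ by \eqref{e:agm}, and
\begin{equation}\label{e:avg}
 \omega^{\frac12}\bigl|\ip z{j_R}-z|_{y=0}\bigr|
 \le C\sqrt\vartheta\,\nm{z_y}\qquad(z\in H^1).
\end{equation}
Equations \eqref{e:heat} and \eqref{e:xi} give
\[
 \chi_t=ik_1\psi+\nu\Delta\chi+(\nu-\eta)U\Delta\xi
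 +2\Bigl(\nu U'-\eta\frac{UB'}B\Bigr)\xi_y .
\]
Pair this equation and \eqref{e:xi} with $\omega^{1/2}j_R$. After one
integration by parts, the terms containing $\nu$ or $\eta$ are at most
\[
 C\omega^{\frac12}\bigl(\nm{Dj_R}+\nm{j_R}_{L^\infty}\bigr)N
 \le C\omega^{\frac12}R^{-1}N\le C\omega\sqrt\vartheta\,N .
\]
To evaluate $\psi$, test \eqref{e:psi} with $e^{-\kappa|y|}$. On either
half-line,
\[
 \int_{\R_\pm}\bigl(z_y\pa_ye^{-\kappa|y|}+\kappa^2ze^{-\kappa|y|}\bigr)\dd y
 =\kappa z|_{y=0}.
\]
Replacing $U,B$ on $\R_\pm$ by $U_\pm,B_\pm$ and using \eqref{e:b4}, we
obtain
\[
 \psi|_{y=0}=-\lambda^2\xi|_{y=0}+O(t^{\frac14}N).
\]
Since $\omega^{1/2}t^{1/4}\le\sqrt\vartheta$, it follows from
\eqref{e:avg} that $\alpha'=ik_1\beta$ and $\beta'=-ik_1\lambda^2\alpha$,
up to errors $O(k_1\sqrt\vartheta N)$. Thus
\begin{equation}\label{e:gam}
 |\gamma_\pm'\mp\lambda k_1\gamma_\pm|\le Ck_1\sqrt\vartheta\,N .
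\end{equation}

\emph{The energy.} Put $E_*=\nm{(V,H)}^2\asymp N^2$. Test \eqref{e:VH}
with $(V,H)$, and estimate $S_V,S_H$ as in the proof of
Lemma~\ref{l:rec}. This gives $E_*'\le CE_*/t+2|\ip{Dp}V|$. By
\eqref{e:good}, $\ip{Dp}V=-\ip{i\kappa p}{U'\xi}$. Let
\[
 J=\int_\R|(U',B')|\,(|\xi|+|\chi|)\dd y .
\]
Then \eqref{e:ap} gives
$\nm p_{L^\infty}\le\kappa^{-1}\nm{\Delta p}_{L^1}\le Ck_1J$, so
$|\ip{Dp}V|\le Ck_1\omega J^2$. By \eqref{e:b4}, \eqref{e:avg} and
$|z(y)-z(0)|\le|y|^{1/2}\nm{z_y}$,
\[
 \omega^{\frac12}J\le C\bigl(|\gamma_+|+|\gamma_-|+\sqrt\vartheta\,N\bigr).
\]
Hence, for some $C_1\ge1$,
\begin{equation}\label{e:Es}
 E_*'\le C_1k_1(|\gamma_+|^2+|\gamma_-|^2)+C_1(k_1\vartheta+t^{-1})E_* .
\end{equation}

\emph{An invariant cone.} Let $t_1=4C_1/(\lambda k_1)$. Given
$\vartheta$, take $\omega$ so small that $\lambda k_1T_0\le1$ and
$t_1\le R^2/2$. Lemma~\ref{l:long} and \eqref{e:g0} give $E_*\le C_2$ on
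$[T_0,t_1]$. By \eqref{e:g0} and \eqref{e:avg},
$\gamma_\pm(T_0)=\pm i+O(\sqrt\vartheta)$. As
$\lambda k_1(t_1-T_0)\ge3$, \eqref{e:gam} shows that
\[
 |\gamma_+(t_1)|^2-|\gamma_-(t_1)|^2\ge2
\]
for small $\vartheta$. Fix $\sigma=\min\{1,\lambda/C_1,1/C_2\}$ and define
the Chetaev function
\[
 \Phi=|\gamma_+|^2-|\gamma_-|^2-\sigma E_* .
\]
Then $\Phi(t_1)\ge1$. By \eqref{e:gam} and \eqref{e:Es},
\[
 \Phi'\ge\lambda k_1|\gamma_+|^2
 -\bigl(C_3k_1\sqrt\vartheta+C_1\sigma t^{-1}\bigr)E_* .
\]
Now fix $\vartheta$ with $C_3\sqrt\vartheta\le\lambda\sigma/4$. As long as
$\Phi>0$, we have $\sigma E_*\le|\gamma_+|^2$, and therefore
$\Phi'\ge\frac12\lambda k_1\Phi$ for $t\ge t_1$. So $\Phi$ stays positive
on $[t_1,R^2]$, and
\[
 C\nm{D(\phi,a)(R^2)}^2\ge\Phi(R^2)\ge e^{\lambda k_1R^2/4}
 \ge e^{\lambda\vartheta R/8}.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
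Lemma~\ref{l:local} gives a maximal strong solution. The function $X(T)$
of Lemma~\ref{l:dec} is continuous, and $X(0)\le2\epsilon$. Let
$C_\delta\ge2$ be the constant of that lemma. Choose $\epsilon_0$ so that
\[
 3C_\delta\epsilon_0\le\epsilon_*,\qquad9C_\delta^2\epsilon_0\le1 .
\]
Then $X\le3C_\delta\epsilon$ implies $X\le2C_\delta\epsilon$. Hence
$X\le2C_\delta\epsilon$ on the whole interval of existence. The $H^1$
norm stays bounded, so the solution is global, and \eqref{e:rate} holds
for $j=0,1$. The case $j=2$ follows from \eqref{e:high}. The inequality
\[
 \nm w_{L^\infty}\le C\nm w^{1-\frac d4}\nm{\nabla^2w}^{\frac d4}
\]
and \eqref{e:b2} give \eqref{e:unif}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inst}]
For large $t$, put $\omega=\vartheta/\sqrt t$ with $\vartheta$ from
Lemma~\ref{l:grow}. Let $w^{\rm lin}$ solve the linearization of
\eqref{e:pert} with the data
\[
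 v_0=(\pa_y\Psi)e_1-(\pa_1\Psi)e_d,\qquad h_0=0,\qquad
 \Psi=e^{-\omega^2|x|^2}.
\]
Their norm in $H^1\cap L^1$ is at most $C\omega^{1-d}$. At frequency $k$
they have $a(0)=0$ and $\phi(0)=\theta\hat\Psi(k,\cdot)$. On the set
$\{\omega\le\kappa\le2\omega,\ k_1\ge\kappa/2\}$, whose measure is
$c\omega^{d-1}$, this is the datum of Lemma~\ref{l:grow} times a factor
at least $c\omega^{3/2-d}\ge c$. By Plancherel's identity,
\[
 \nm{w^{\rm lin}(t)}\ge c\omega^{\frac{d-1}2}e^{c\sqrt t}.
\]
Powers of $\omega$ are powers of $t$. After decreasing $c$ we therefore
have, for $t\ge t_*$,
\[
 \nm{w^{\rm lin}(t)}\ge2e^{c\sqrt t}\bigl(\nm{v_0}_{H^1}+\nm{v_0}_{L^1}\bigr).
\]
By Lemma~\ref{l:local}(ii), the data $s(v_0,0)$ have the required
property for all small $s>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sharp}]
Here $\bar B=B_*$, and the oscillation of $\bar U$ is $|[U]|$. Thus
\eqref{e:H} reads $0<|[U]|<2B_*$, and \eqref{e:KH} reads $|[U]|>2B_*$.
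\end{proof}

\appendix
\section{Local strong solutions}\label{a:loc}

\begin{lemma}\label{l:local}
Assume \eqref{e:mom}, and let $w_0\in H^1$ be divergence free.
\begin{enumerate}
\item[(i)] The system \eqref{e:pert} has a unique maximal strong solution
with $w(0)=w_0$. It is global if its $H^1$ norm stays bounded.
\item[(ii)] Fix $T>0$. For small $s>0$, the solution $w^s$ with datum
$sw_0$ exists on $[0,T]$. As $s\to0$, $w^s/s$ converges in $C([0,T];H^1)$
to the solution $w^{\rm lin}$ of the linearized system with datum $w_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_0\ge0$, $T\le1$ and
$\mathcal X=C([t_0,t_0+T];H^1)\cap L^2(t_0,t_0+T;H^2)$. The heat flow
maps data in $H^1$ and sources in $L^2_tL^2_x$ into $\mathcal X$, with a
bound independent of $T$. Apply the Leray projection to \eqref{e:pert}.
By \eqref{e:trace}, the background terms have $L^2_tL^2_x$ norm at most
$CT^{1/4}\nm w_{\mathcal X}$, even for $t_0=0$. The inequality
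\[
 \nm{w\cdot\nabla\tilde w}\le\nm w_{L^6}\nm{\nabla\tilde w}_{L^3}
 \le C\nm w_{H^1}\nm{\tilde w}_{H^1}^{\frac12}\nm{\tilde w}_{H^2}^{\frac12}
\]
bounds the quadratic terms by
$CT^{1/4}\nm w_{\mathcal X}\nm{\tilde w}_{\mathcal X}$. The contraction
principle gives existence and uniqueness on an interval whose length
depends only on $\nm{w(t_0)}_{H^1}$. This proves (i), and also the global
solvability of the linear system with sources in $L^2_tL^2_x$.

For (ii), \eqref{e:H1} and continuity show that $w^s$ exists on $[0,T]$
for small $s$ and is $O(s)$ in the strong norm. By \eqref{e:prod}, the
difference $w^s-sw^{\rm lin}$ solves the linear system with zero datum
and a source of size $O(s^2)$ in $L^2_tL^2_x$. It is therefore $O(s^2)$
in $C([0,T];H^1)$.
\end{proof}

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{CL} Y.~Cai and Z.~Lei, Global current-vortex sheets in the
two-dimensional ideal incompressible MHD, arXiv:2410.20782.

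\bibitem{Ch} S.~Chandrasekhar, \emph{Hydrodynamic and Hydromagnetic
Stability}, Clarendon Press, Oxford, 1961.

\bibitem{CW} G.-Q.~Chen and Y.-G.~Wang, Existence and stability of
compressible current-vortex sheets in three-dimensional
magnetohydrodynamics, \emph{Arch. Ration. Mech. Anal.} 187 (2008), 369--408.

\bibitem{CKRZ} P.~Constantin, A.~Kiselev, L.~Ryzhik and A.~Zlato\v s,
Diffusion and mixing in fluid flow, \emph{Ann. of Math.} 168 (2008), 643--674.

\bibitem{FR} E.~Frieman and M.~Rotenberg, On hydromagnetic stability of
stationary equilibria, \emph{Rev. Mod. Phys.} 32 (1960), 898--902.

\bibitem{GP} D.~G\'erard-Varet and M.~Prestipino, Formal derivation and
stability analysis of boundary layer models in MHD,
\emph{Z. Angew. Math. Phys.} 68 (2017), Art.~76.

\bibitem{HP} J.~Heyvaerts and E.~R.~Priest, Coronal heating by phase-mixed
shear Alfv\'en waves, \emph{Astron. Astrophys.} 117 (1983), 220--234.

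\bibitem{HXXY} F.~Huang, Z.~Xin, L.~Xu and Q.~Yuan, Nonlinear asymptotic
stability of compressible vortex sheets with viscosity effects,
arXiv:2308.06180.

\bibitem{LL} J.~Li and Z.~Liu, Asymptotic stability of planar viscous
contact waves for the three-dimensional full compressible Navier--Stokes
equations in the whole space, arXiv preprint, 2026.

\bibitem{Li} K.~Liss, On the Sobolev stability threshold of 3D Couette
flow in a uniform magnetic field, \emph{Comm. Math. Phys.} 377 (2020),
859--908.

\bibitem{LXY} C.-J.~Liu, F.~Xie and T.~Yang, MHD boundary layers theory in
Sobolev spaces without monotonicity I: well-posedness theory,
\emph{Comm. Pure Appl. Math.} 72 (2019), 63--121.

\bibitem{LMZZ} H.~Liu, N.~Masmoudi, C.~Zhai and W.~Zhao, Linear damping
and depletion in flowing plasma with strong sheared magnetic fields,
arXiv:2103.14614.

\bibitem{Mi} D.~H.~Michael, The stability of a combined current and vortex
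sheet in a perfectly conducting fluid, \emph{Proc. Cambridge Philos. Soc.}
51 (1955), 528--532.

\bibitem{QWW} J.~Qi, L.~Wang and W.~Wang, Nonlinear stability for
two-dimensional MHD near Couette flow on the whole plane, arXiv:2612.25969.

\bibitem{Sc} M.~E.~Schonbek, $L^2$ decay for weak solutions of the
Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 88 (1985), 209--222.

\bibitem{St} M.~E.~Stern, Joint instability of hydromagnetic fields which
are separately stable, \emph{Phys. Fluids} 6 (1963), 636--642.

\bibitem{SWZ} Y.~Sun, W.~Wang and Z.~Zhang, Nonlinear stability of the
current-vortex sheet to the incompressible MHD equations,
\emph{Comm. Pure Appl. Math.} 71 (2018), 356--403.

\bibitem{Sy} S.~I.~Syrovatskii, The stability of tangential discontinuities
in a magnetohydrodynamic medium, \emph{Zh. Eksp. Teor. Fiz.} 24 (1953), 622--629.

\bibitem{Tr} Y.~Trakhinin, The existence of current-vortex sheets in ideal
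compressible magnetohydrodynamics, \emph{Arch. Ration. Mech. Anal.} 191
(2009), 245--310.

\end{thebibliography}
\endgroup
\end{document}
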